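\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\indic}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Welfare Bounds for Fixed-Price Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit welfare maximization in bilateral trade when the designer knows both value distributions. Cai and Wu proved that a fixed price always secures $0.72$ of the optimal welfare, and that no dominant-strategy incentive compatible, individually rational and budget balanced mechanism guarantees more than $0.7381$. Both halves of their proof rely on numerical optimization. Two papers from 2026 determine the exact ratio, $0.738024\ldots$, by solving a variational problem.

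We give a proof of the theorem of Cai and Wu that uses neither numerical optimization nor variational analysis and can be checked by hand. The guarantee follows by integrating a single pointwise inequality, whose hardest case is the two-term Cauchy--Schwarz inequality. The hardness result follows from an instance built from two rational functions. With different weights, the same pointwise inequality also gives a one-page proof of the exact ratio.
\end{abstract}

\section{Introduction}\label{sec:intro}

In bilateral trade, a seller holds an item that is worth $S$ to her and $B$ to a buyer. The two values are private and independent. Welfare is largest when the item changes hands exactly if $B>S$, but Myerson and Satterthwaite~\cite{MS83} showed that this outcome is in general incompatible with incentives, voluntary participation and budget balance. If truthfulness must be a dominant strategy, the only mechanisms left are lotteries over fixed prices~\cite{HR87,CP16}.

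The main theorem of Cai and Wu~\cite[Theorem~3.1]{CW23} places the worst-case welfare ratio of these mechanisms between $0.72$ and $0.7381$. Their lower bound comes from a discretization lemma and a solver run on a nonconvex quadratic program. Their upper bound comes from a numerically found instance with $100$ support points. Our goal is to prove this theorem by elementary means.

\subsection{Our Contributions}

\noindent\hspace{.2in}\begin{minipage}{0.93\textwidth}
\textbf{Contribution 1:} We give a self-contained proof of both bounds, for arbitrary distributions with finite means. The statement is Theorem~\ref{thm:main}, and the proof occupies Section~\ref{sec:main}.
\end{minipage}
\medskip

Earlier analytic proofs first replace the seller by the worst seller for the given buyer, and then maximize a nonlocal functional of the buyer. We keep both agents. Let $A(p)=\E[(p-S)^+]$ and $L(p)=\E[(B-p)^+]$. One integration by parts bounds the optimal welfare in terms of an integral over prices. We then bound its integrand, one price at a time, by the derivative of a function of $A$ plus the derivative of a function of $L$. What remains are two elementary integrals that do not depend on the instance.

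\medskip
\noindent\hspace{.2in}\begin{minipage}{0.93\textwidth}
\textbf{Contribution 2:} We show that the method loses nothing. With the best weights it gives a short proof of the exact ratio found in~\cite{JGC26,LSD26}. See Theorem~\ref{thm:exact}, which is not needed for Contribution~1.
\end{minipage}

\subsection{Related Work}

\paragraph{Welfare Guarantees of Fixed Prices.}
Blumrosen and Dobzinski~\cite{BD21} obtained the guarantee $1-1/e$, and Kang, Pernice and Vondr\'ak~\cite{KPV22} showed that it can be exceeded. Kang and Vondr\'ak~\cite{KV19} proved an upper bound of $0.7385$. Independently of~\cite{CW23}, Liu, Ren and Wang~\cite{LRW23} obtained the interval $[0.71,0.7381]$, using dynamic programming for the lower bound. Giambartolomei and de Keijzer~\cite{GK26} narrowed it to $[0.7292,0.73805]$, again by computation.

\paragraph{The Exact Ratio.}
The closest works are those of Jiang, Gao and Cai~\cite{JGC26} and Lin et al.~\cite{LSD26}. The first passes to a control problem, makes it convex by a logarithmic substitution, proves that an optimizer exists and switches regime once, and integrates the optimality conditions. The second starts from the price density of~\cite{LRW23}, changes the time variable, builds a reference curve for every value of a free endpoint, compares each competitor with its reference curve, and then optimizes over the endpoint. Section~\ref{sec:main} needs none of these steps. Section~\ref{sec:exact} uses one curve and no optimization over an endpoint.

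\paragraph{Ideas Taken from Earlier Work.}
Identity~\eqref{eq:gft} and the normalization $L(1)=\delta$ appear in~\cite{LRW23}. So does the design of our hard instance: a seller who makes all prices equally good, facing a buyer with a rare, very large value. Lemma~\ref{lem:reduce} is a counterpart of the criteria in~\cite[Theorem~3.3]{LRW23} and~\cite{JGC26}. Bounding an integrand by a total derivative is the classical calibration method, which~\cite{LSD26} applies in other coordinates. The constant and the extremal curve in Section~\ref{sec:exact} are due to~\cite{JGC26,LSD26}. What we add is the pointwise inequality with weights that depend on $A$, and the instance of Lemma~\ref{lem:instance}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Bilateral Trade.}
An instance consists of independent nonnegative random variables $S$ and $B$ with finite means, not both identically zero. Atoms are allowed. For $p\ge0$ we write
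\[
F(p)=\Pr[S\le p],\qquad H(p)=\Pr[B\ge p],\qquad A(p)=\int_0^pF,\qquad L(p)=\int_p^\infty H .
\]
Thus $A(p)=\E[(p-S)^+]$ and $L(p)=\E[(B-p)^+]$.

\paragraph{Fixed Prices and Welfare.}
At price $p$ the agents trade if $S\le p\le B$. The welfare is then $\E[S]+\GFT(p)$, where $\GFT(p)=\E\big[(B-S)\indic[S\le p\le B]\big]$. Splitting $B-S$ as $(B-p)+(p-S)$ and using independence gives
\begin{equation}\label{eq:gft}
\GFT(p)=F(p)L(p)+H(p)A(p).
\end{equation}
Since $(B-S)^+=\int_0^\infty\indic[S\le p\le B]\,dp$, the optimal welfare is
\begin{equation}\label{eq:opt}
\OPT=\E[\max(S,B)]=\E[S]+\int_0^\infty FH .
\end{equation}
By Fatou's lemma $\GFT$ is upper semicontinuous and vanishes at infinity, so a best price exists. We define
\[
r^*=\inf_{\text{instances}}\ \frac{\E[S]+\max_p\GFT(p)}{\OPT}.
\]

\paragraph{General Mechanisms.}
A fixed price is dominant-strategy incentive compatible (DSIC), individually rational at every profile of values, and budget balanced, meaning that the seller receives what the buyer pays.\footnote{Cai and Wu describe budget balance informally as the absence of a deficit. Their passage from mechanisms to fixed prices rests on~\cite{HR87}, which assumes exact balance, and we read their theorem in that sense.} Like Cai and Wu, we use the following converse.

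\begin{lemma}[\cite{HR87,CP16}]\label{lem:hr}
On any instance, the welfare of a DSIC, individually rational, budget balanced mechanism is at most that of the best fixed price.
\end{lemma}

For completeness, Appendix~\ref{app:hr} proves this classical fact without regularity assumptions.

\section{A Near-Optimal Fixed Price by Elementary Means}\label{sec:main}

\begin{theorem}[{\cite[Theorem~3.1]{CW23}}]\label{thm:main}
On every instance, some DSIC, individually rational, budget balanced mechanism has welfare at least $0.72\cdot\OPT$. There is an instance on which every such mechanism has welfare less than $0.7381\cdot\OPT$.
\end{theorem}

We first reduce the guarantee to a bound on one integral, then prove that bound pointwise, and finally exhibit the hard instance.

\subsection{Reducing the Guarantee to One Integral}

\begin{definition}
Let $\delta>0$. A \emph{$\delta$-pair} consists of measurable functions $f\ge0$ and $0\le H\le1$ on an interval $[0,T]$ such that
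\[
fL+aH\le1,\qquad\text{where}\quad a(p)=\int_0^pf,\quad L(p)=\delta+\int_p^TH .
\]
Its \emph{value} is $\val(f,H)=\int_0^TH\,(f-2a)$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If every $\delta$-pair has value at most $\delta$, then $r^*\ge1/(1+\delta)$.
\end{lemma}

\begin{proof}
Fix an instance and let $\gamma=\max_p\GFT(p)$. If $B\le S$ almost surely, every price is optimal. Otherwise $\gamma>0$ and $L(0)>0$, so $L(p)=\delta p$ for some $p>0$. Rescale all values so that $L(1)=\delta$.

We have $A(1)=\E[(1-S)^+]\ge1-\E[S]$. Also $(AL)'=FL-HA\le\gamma-2HA$ almost everywhere, by~\eqref{eq:gft}. Hence
\[
\int_1^\infty FH\ \le\ \delta\ \le\ \delta\,\E[S]+A(1)L(1)\ \le\ \delta\,\E[S]+\gamma-2\int_0^1HA .
\]
By~\eqref{eq:gft} again, $(F/\gamma,H)$ is a $\delta$-pair on $[0,1]$, with $a=A/\gamma$. So~\eqref{eq:opt} gives
\[
\OPT\le(1+\delta)\E[S]+\gamma+\gamma\cdot\val(F/\gamma,H)\le(1+\delta)\big(\E[S]+\gamma\big).\qedhere
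\]
\end{proof}

\subsection{A Pointwise Inequality for the Approximation Ratio}

\begin{lemma}\label{lem:pointwise}
Every $(7/18)$-pair has value less than $7/18$.
\end{lemma}

\begin{proof}
We claim that at every point
\begin{equation}\label{eq:key}
Hf\ \le\ \varphi(a)\,f+\min(a,1)\,\frac HL,\qquad\text{where}\quad
\varphi(a)=\begin{cases}1-a,&a\le1/4,\\ (1-\sqrt a)^2/a,&1/4<a<1,\\ 0,&a\ge1.\end{cases}
\end{equation}
We may assume $Hf>0$. Note that $f\le1/L$, which settles the case $a\ge1$. If $a\le1/4$, then
\[
Hf=(1-a)Hf+aHf\le(1-a)f+aH/L .
\]
If $1/4<a<1$, the Cauchy--Schwarz inequality gives
\[
1=\big((1-\sqrt a)+\sqrt a\big)^2\le\left(\frac{(1-\sqrt a)^2}{aH}+\frac a{fL}\right)(aH+fL)\le\frac{\varphi(a)}H+\frac a{fL},
\]
and we multiply by $Hf$. This proves~\eqref{eq:key}.

Now subtract $2aH\ge2\min(a,1)H$ from~\eqref{eq:key}:
\[
H(f-2a)\ \le\ \varphi(a)\,f+\Big(\frac1L-2\Big)^{\!+}H .
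\]
Here $f=a'$ with $a(0)=0$, and $H=-L'$ with $L(T)=7/18$. Integrating each term by substitution,
\begin{align*}
\val(f,H)&\le\int_0^1\varphi(z)\,dz+\int_{7/18}^{1/2}\Big(\frac1y-2\Big)dy\\
&=\frac7{32}+\Big(\ln4-\frac54\Big)+\Big(\ln\frac97-\frac29\Big)<0.219+0.137+0.030<\frac7{18}.\qedhere
\end{align*}
\end{proof}

\subsection{Hardness Result from an Explicit Instance}

The hard buyer is a bounded variable $B_0$, modified by a rare large value that contributes about $\delta$ to the mean.

\begin{lemma}\label{lem:tail}
Let $S$ and $B_0$ be independent with values in $[0,T]$, and let $H_0(p)=\Pr[B_0\ge p]$. Suppose that $\delta>0$ satisfies
\begin{equation}\label{eq:flat}
F(p)\Big(\delta+\int_p^TH_0\Big)+H_0(p)A(p)\le\delta\qquad\text{for all }p\in[0,T].
\end{equation}
Then $r^*\le W/(W+J)$, where $W=\delta+\E[S]$ and $J=\int_0^TFH_0$.
\end{lemma}

\begin{proof}
Let $B$ equal $B_0$ with probability $1-\varepsilon$, and $T+\delta/\varepsilon$ otherwise. The large value contributes at most $\delta F(p)+\varepsilon T$ to $\GFT(p)$. By~\eqref{eq:gft} and~\eqref{eq:flat}, the contribution of $B_0$ is at most $\delta-\delta F(p)$; for $p>T$ both quantities are zero. So every price has welfare at most $W+\varepsilon T$. By~\eqref{eq:opt}, $\OPT=(1-\varepsilon)(\E[S]+J)+\varepsilon T+\delta$. Let $\varepsilon\to0$.
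\end{proof}

\begin{lemma}\label{lem:instance}
We have $r^*<0.7381$.
\end{lemma}

\begin{proof}
Let $u=1.9$, $m=u^3=6.859$ and $c=0.1$. For $t\in[1,u]$ define the convex functions
\[
\alpha(t)=\frac{t^2}2+\frac ct,\qquad\lambda(t)=\frac{t^2}2+\frac mt,\qquad\text{which satisfy}\quad\alpha'\lambda-\alpha\lambda'=\tfrac32(m-c).
\]
Put $k=\alpha'(u)=(m-c)/u^2$, $\ h=-\lambda'(1)=m-1$, $\ \delta=\lambda(u)/h=3u^2/(2h)$ and $T=u-\frac13$. For $p\in[0,T]$ let
\[
F(p)=\frac{\alpha'(t)}k,\qquad H_0(p)=\frac{-\lambda'(t)}h,\qquad\text{where } t=\max\Big(1,\ p+\frac13\Big).
\]
Since $\alpha'(1)>0$ and $\lambda'(u)=0$, convexity shows that $F$ is positive and rises to $1$, while $H_0$ falls from $1$ to $0$. So they define variables $S$ and $B_0$ on $[0,T]$.

Because $\alpha(1)=0.6=\frac23\alpha'(1)$, for $p\ge\frac23$ we have $A(p)=\alpha(t)/k$. For such $p$ we also have $\delta+\int_p^TH_0=\lambda(t)/h$, so the left side of~\eqref{eq:flat} equals $\frac32(m-c)/(kh)=\delta$. On $[0,\frac23]$ the functions $F$ and $H_0$ are constant, so the left side has derivative $-FH_0+H_0F=0$. Thus~\eqref{eq:flat} holds with equality throughout.

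It remains to evaluate $W$ and $J$. We use $\E[S]=T-A(T)$ and $-\alpha'\lambda'=(m+c)/t-t^2-cm/t^4$:
\begin{align*}
W&=\delta+T-\frac{\alpha(u)}k=\frac{5.415}{5.859}+\frac{47}{30}-\frac{6.70605}{6.759}<1.49872,\\
J&=\frac{\alpha(1)}k+\frac1{kh}\Big((m+c)\ln u-\frac{(1+c)h}3\Big)=\frac{3.61}{6.759}\Big(\frac7{30}+\frac{6.959}{5.859}\ln1.9\Big)>0.5318 .
\end{align*}
The digits are listed in Appendix~\ref{app:digits}. Lemma~\ref{lem:tail} gives $r^*<1.49872/2.03052<0.7381$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:reduce} and~\ref{lem:pointwise}, the best fixed price always obtains a fraction $1/(1+7/18)=0.72$ of $\OPT$. By Lemma~\ref{lem:instance}, on some instance it obtains less than $0.7381\cdot\OPT$, and by Lemma~\ref{lem:hr} no mechanism in the class does better there.
\end{proof}

\section{The Exact Ratio from the Same Inequality}\label{sec:exact}

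We now replace the weight $\min(a,1)$ in~\eqref{eq:key} by the best possible one. For $w\in(0,\frac12]$ let
\[
C=\frac{1-w}{2-w},\quad M=\frac{(1-w)^2}{w(2-w)},\quad Q(x)=x^2-x+C,\quad I=\int_0^w\frac{dx}{Q(x)},\quad\delta=Me^{-I/2}.
\]
Since $C\ge\frac13$, the quadratic $Q$ is positive.

\begin{theorem}[\cite{JGC26,LSD26}]\label{thm:exact}
The equation $C(2+I)=1+\delta$ has a solution $w\in(0,\frac12)$, and for any solution $r^*=1/(1+\delta)$.
\end{theorem}

The two cited papers evaluate this constant as $0.738024\ldots$.

\begin{proof}
As $w\to0$ we have $C(2+I)\to1$ and $\delta\to\infty$. At $w=\frac12$ we have $C=M=\frac13$ and $I\ge\frac32$, so $C(2+I)\ge\frac76>1+\delta$. Hence a solution exists, and we fix one.

\medskip\noindent\emph{The extremal pair.}
Let $T=Mw+w=1-C$ and $x=T-p$. Define $a_*$ and $L_*$ on two pieces, and let $f_*=a_*'$ and $H_*=-L_*'$:
\[
\begin{array}{lllll}
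0\le p\le Mw:&L_*=M-p,&a_*=p/M,&f_*=1/M,&H_*=1;\\[4pt]
Mw\le p\le T:&L_*=\delta\exp\int_0^x\frac{y\,dy}{Q(y)},&a_*=Q(x)/L_*,&f_*=(1-x)/L_*,&H_*=x/a_*.
\end{array}
\]
We have $Q(w)=C(1-w)^2=Mw(1-w)$, and so $\int_0^wy\,dy/Q(y)=\ln(1-w)+I/2$. It follows that all four functions are continuous at $p=Mw$. On the second piece $dH_*/dx=CL_*/Q^2>0$, and $f_*$ decreases in $x$. So as $p$ grows, $H_*$ falls from $1$ to $0$ and $f_*$ rises to $1/\delta$. On both pieces $f_*L_*+a_*H_*=1$, so $(f_*,H_*)$ is a $\delta$-pair. Moreover,
\[
\int_0^Tf_*H_*=w+\int_0^w\frac{x(1-x)}{Q(x)}\,dx=CI,\qquad 2\int_0^Ta_*H_*=T-a_*(T)L_*(T)=1-2C .
\]
Therefore $\val(f_*,H_*)=C(2+I)-1=\delta$.

\medskip\noindent\emph{Upper bound.}
Apply Lemma~\ref{lem:tail} with $F=\delta f_*$ and $H_0=H_*$. Here $\E[S]=T-\delta a_*(T)=1-2C$, so $W=CI$ and $J=\delta CI$. This gives $r^*\le1/(1+\delta)$.

\medskip\noindent\emph{Lower bound.}
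By Lemma~\ref{lem:reduce} it suffices to show that $(f_*,H_*)$ has the largest value among $\delta$-pairs. Let $\bar z=a_*(T)$. For $z\in[0,\bar z]$, let $\ell(z)$ and $\eta(z)$ be the values of $L_*$ and $H_*$ at the point where $a_*=z$, and put $\kappa(z)=2\int_0^z\ell$.

On the first piece $z\le w$, $\eta=1$ and $\kappa=Mz(2-z)\le(1-z)^2$, with equality at $z=w$. On the second piece $d\kappa=2L_*f_*\,dp=-2(1-x)\,dx$, so $\kappa=(1-x)^2=(1-z\eta)^2$. In particular $\kappa(\bar z)=1$. For $z>\bar z$ set $\kappa=1$, $\eta=0$ and $\ell=\delta$.

The function $t\mapsto t-\kappa(z)t/(1-zt)$, on the set where $0\le t\le1$ and $zt<1$, has decreasing derivative $1-\kappa(z)/(1-zt)^2$. In each of the three ranges it is therefore maximized at $t=\eta(z)$. Call the maximum $\psi(z)\ge0$. Any $\delta$-pair has $f/(1-aH)\le1/L$ wherever $f>0$, and hence satisfies the following analogue of~\eqref{eq:key}:
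\[
Hf\ \le\ \psi(a)\,f+\kappa(a)\,\frac HL .
\]
Subtract $2aH$ and integrate over the domain of the pair. Integrating the terms $\kappa(a)H/L$ and $2aH$ by parts gives
\[
\val(f,H)\le\int\Big[\psi(a)+\kappa'(a)\ln\frac L\delta-2(L-\delta)\Big]f\,dp .
\]
The boundary terms vanish because $a=0$ at the left end and $L=\delta$ at the right end. Now $\kappa'=2\ell$ below $\bar z$ and $\kappa'=0$ above it. So for fixed $a$, the bracket is maximized over $L\ge\delta$ at $L=\ell(a)$. Its maximum $\Psi(a)$ is nonnegative, as $L=\delta$ shows, and vanishes for $a>\bar z$. Thus $\val(f,H)\le\int_0^{\bar z}\Psi$. For $(f_*,H_*)$ every step is an equality, so $\int_0^{\bar z}\Psi=\val(f_*,H_*)=\delta$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:hr}}\label{app:hr}

Let $x(s,b)$ be the probability of trade at reports $s,b\ge0$. By DSIC, $x$ is nonincreasing in $s$ and nondecreasing in $b$, and the envelope formula holds for each agent's utility. By budget balance the two utilities sum to $(b-s)x(s,b)$. By individual rationality both are then zero when $s=b$. Hence
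\begin{equation}\label{eq:env}
(b-s)\,x(s,b)=\int_s^b\big(x(s,y)+x(y,b)\big)\,dy\qquad(s<b).
\end{equation}

Fix $s'<b'<N$. On $[0,s']\times[b',N]$ let $D(s,b)=x(s,b)-x(s,b')-x(s',b)+x(s',b')$. The same alternating sum of four copies of~\eqref{eq:env} gives
\[
(b-s)\,D(s,b)=\int_{b'}^bD(s,y)\,dy+\int_s^{s'}D(y,b)\,dy .
\]
So $\sup|D|\le\big(1-\frac{b'-s'}N\big)\sup|D|$, and $D=0$. Consequently $x(s,b)=P(b)-R(s)$ for all $s<b$, where $P(b)=x(0,b)$, the function $R$ is nondecreasing, and $R(0)=0$. Substituting into~\eqref{eq:env} shows that $P=R$ almost everywhere, so $R(s)\ge P(s-)$ for $s>0$.

Let $\mu$ be the measure on $[0,\infty)$ with $\mu([0,b])=P(b+)$. It has mass at most $1$, and $x(s,b)\le\mu([s,b])$ for all $s<b$. Therefore
\[
\E\big[(B-S)\,x(S,B)\big]\le\int\GFT(p)\,d\mu(p)\le\max_p\GFT(p).\tag*{\qed}
\]

\section{Arithmetic for Lemma~\ref{lem:instance}}\label{app:digits}

For $W$, the three terms give
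\[
W<0.9242192+1.5666667-0.992166<1.49872 .
\]
For $J$, take $z=9/29$, so that $(1+z)/(1-z)=1.9$. Then
\[
\ln1.9>2\Big(z+\frac{z^3}3+\frac{z^5}5+\frac{z^7}7+\frac{z^9}9\Big)>0.641853,
\]
and so
\[
J>0.5341026\,(0.233333+1.187745\cdot0.641853)>0.5341026\cdot0.99569>0.5318 .
\]
Finally, $0.7381\cdot2.03052=1.498726812>1.49872$.

\end{document}
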